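# Frozen-argument perturbations of Hill operators and of all Birkhoff-regular operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the inverse spectral problem for $Ay+q(x)\varphi(y)$. Here $A$ is any Birkhoff-regular ordinary differential operator of order $m\ge2$ with complex integrable coefficients, and $\varphi$ is any finite measure, for instance $\varphi(y)=y(a)$. We characterize the spectra, describe the isospectral sets, and prove two-sided Lipschitz stability on balls. The eigenvalues of $A$ need not be separated, and its root functions need not form a basis. For $-y''+p(x)y+q(x)y(a)$ with quasi-periodic conditions, the answer is explicit in terms of the Dirichlet data of $p$. We also give an exact criterion for uniqueness from two spectra. For the periodic and antiperiodic spectra, it yields a threshold on $a$ equal to a Beurling–Malliavin density.

## 1. Known results and what is new

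Consider the problem of recovering $q\in L_2(0,1)$ from the spectrum of

$$-y''+p(x)y+q(x)y(a)=\lambda y,\qquad y(0)=\gamma y(1),\quad y'(0)=\gamma y'(1),\tag{1}$$

where $p$, $a\in[0,1]$ and $\gamma\in\mathbb C\setminus\{0\}$ are known.

Buterin and Hu [1] solved this problem for $p=0$. They characterized the spectra and proved that one spectrum determines $q$ if and only if $\gamma\ne\pm1$. For $\gamma=\pm1$, half of the spectrum is independent of $q$. They also characterized pairs of periodic and antiperiodic spectra, and showed that such a pair determines $q$ if and only if $a\in\{0,1\}$.

For separated boundary conditions and $p=0$, Kuznetsova obtained a characterization [2] and uniform stability [3]. Several frozen points are considered in [4]. Dobosevych and Hryniv [5] developed a rank-one perturbation approach, which requires a self-adjoint unperturbed operator. The strongest non-self-adjoint result I know is Kuznetsova's [6]. It characterizes the spectra and isospectral sets for complex $p\in L_2$ under Dirichlet or Neumann conditions, using a Riesz basis of root functions and the separation of large eigenvalues. For periodic conditions, Polyakov [7] studied the direct problem only. The related spectrum-assignment theorems of control theory [8, 9] also assume a Riesz basis and gap conditions.

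The following results are, to my knowledge, new.

* **Theorem 1** gives the characterization, the isospectral sets and two-sided uniform stability for every order $m\ge2$ and all regular boundary conditions. It includes the conditions that are not strongly regular, for which eigenvalues come in arbitrarily close pairs. It covers the settings of both [1] and [6].
* **Theorem 2** solves the inverse problem for (1) explicitly, for every complex $p\in L_1$. The degeneration found in [1] is the extreme case of a weighted $\ell^2$ condition.
* **Theorem 3 and Corollary 4** settle uniqueness from two spectra, for all $p$, $a$ and $\gamma_1\ne\gamma_2$. Neither uniqueness dichotomy of [1] persists for general $p$.

I use the rank-one viewpoint of [5]. The subspace $\mathcal N$ below is the unobservable subspace of control theory, and Lemma 5(i) is classical pole placement. The main step is to reduce the problem to independent blocks of size at most two, using the holomorphic functional calculus in place of eigenfunction expansions.

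## 2. Statements

Spectra are multisets, counted with algebraic multiplicity. Inclusions of multisets, and vanishing on a multiset, take multiplicities into account.

### 2.1. Regular operators

Let $m\ge2$. Let $A$ be the operator in $H=L_2(0,1)$ given by

$$\tau y=(-i)^my^{(m)}+\sum_{j=0}^{m-2}p_jy^{(j)},\qquad p_j\in L_1(0,1),$$

with Birkhoff-regular two-point boundary conditions [10, §4]. Put $R(\lambda)=(A-\lambda)^{-1}$. Fix a bounded linear functional $\varphi$ on $C[0,1]$. For $q\in H$, let $\Lambda(q)$ be the spectrum of

$$A_qy=Ay+\varphi(y)q,\qquad \operatorname{dom}A_q=\operatorname{dom}A.$$

We use three classical facts.

1. Apart from finitely many, the eigenvalues of $A$ form two sequences $(2\pi k+\theta_1+o(1))^m$ and $(-1)^m(2\pi k+\theta_2+o(1))^m$ [10, §4]. If $m$ is even and $\theta_1-\theta_2\in2\pi\mathbb Z$, we group asymptotically close eigenvalues in pairs and put $\nu=2$. Otherwise the groups are singletons and $\nu=1$.
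2. The Green function is uniformly $O(|\lambda|^{(1-m)/m})$ as $\lambda\to\infty$, provided the $m$-th roots of $\lambda$ stay a fixed distance from those of the eigenvalues [10, §5].
3. The spectral subspaces of the groups, together with that of the remaining eigenvalues, form a Riesz basis of subspaces. This is due to Mikhailov and Kesel'man for $\nu=1$, and to Shkalikov [11] in general.

Hence there are discs $D_n=\{|\lambda-\omega_n|<r_n\}$, $n\ge1$, with $|\omega_n|\asymp n^m$ and $r_n\asymp n^{m-1}$, and a finite union of discs $D_0$, with the following properties. All the discs have pairwise disjoint closures, they cover the spectrum of $A$, and:

* **(P1)** For $n\ge1$, the disc $D_n$ contains exactly $\nu$ eigenvalues, all within $r_n/2$ of $\omega_n$.
* **(P2)** $\|R(\lambda)\|_{L_1\to C[0,1]}\le C/r_n$ on $\partial D_n$, where $r_0:=1$.
* **(P3)** If $P_n$ is the Riesz projection for $D_n$, then $q=\sum P_nq$ and $\|q\|^2\asymp\sum\|P_nq\|^2$ for all $q\in H$.

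Put $H_n=P_nH$, $A_n=A|_{H_n}$, and

$$N_n=\{y\in H_n:\ \varphi(A^jy)=0\text{ for all }j\ge0\},\qquad \mathcal N=\{q:\ P_nq\in N_n\text{ for all }n\}.$$

Let $\Lambda_*$ be the union of the spectra of the operators $A|_{N_n}$. Each $N_n$ is $A$-invariant, so it splits along root subspaces. Thus $\mathcal N$ and $\Lambda_*$ do not depend on the choice of discs.

We now define coordinates for a group of $\nu$ complex numbers. For $n\ge1$, let $b_n$ be the norm of $\varphi|_{H_n}$ with respect to the $L_2$ norm.

If $\nu=1$, let $\lambda_n$ be the eigenvalue in $D_n$. For a number $z_n$, consider the equation

$$z_n-\lambda_n=b_n\xi_n.\tag{2}$$

If $\nu=2$, let $\lambda_n^\pm$ be the eigenvalues in $D_n$. Choose an orthonormal basis $e_n,f_n$ of $H_n$ with $\varphi(e_n)=b_n$ and $\varphi(f_n)=0$. Put $\delta_n=\langle Af_n,f_n\rangle$ and $t_n=\varphi(Af_n)$. For a pair $z_n^\pm$, consider the equations

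$$\begin{aligned}
z_n^++z_n^--\lambda_n^+-\lambda_n^-&=b_n\xi_n,\\
(z_n^+-\delta_n)(z_n^--\delta_n)-(\lambda_n^+-\delta_n)(\lambda_n^--\delta_n)&=t_n\eta_n.
\end{aligned}\tag{3}$$

By convention, $\xi_n=0$ if $b_n=0$, and $\eta_n=0$ if $t_n=0$ or $\nu=1$.

**Theorem 1.**

**(a) Characterization.** A multiset $\Lambda$ equals $\Lambda(q)$ for some $q\in H$ if and only if $\Lambda\supset\Lambda_*$ and, for some $K$, there is a splitting

$$\Lambda=\Lambda_0\sqcup\bigsqcup_{n>K}\Lambda_n,\qquad \#\Lambda_0=\sum_{n\le K}\dim H_n,\qquad \#\Lambda_n=\nu,$$

in which the groups $\Lambda_n$, $n>K$, satisfy (2) or (3), respectively, with $(\xi_n),(\eta_n)\in\ell^2$.

**(b) Uniqueness.** $\Lambda(q)=\Lambda(\tilde q)$ if and only if $q-\tilde q\in\mathcal N$. In particular, the spectrum determines $q$ if and only if $\varphi$ annihilates no eigenfunction of $A$.

**(c) Stability.** For every $M$ there is $K$ such that, for $\|q\|\le M$, one may take $\Lambda_n=\Lambda(q)\cap D_n$, $n>K$, in (a). Put $\chi_0(\lambda)=\prod_{z\in\Lambda_0}(z-\lambda)$. Then, for $\|q\|,\|\tilde q\|\le M$,

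$$\operatorname{dist}(q-\tilde q,\mathcal N)^2\asymp\|\chi_0-\tilde\chi_0\|^2+\sum_{n>K}\big(|\xi_n-\tilde\xi_n|^2+|\eta_n-\tilde\eta_n|^2\big).\tag{4}$$

The norm of a polynomial is the Euclidean norm of its coefficients. The constants depend on $M$, but not on $q$ or $\tilde q$.

The proof gives a reconstruction formula, namely (11).

### 2.2. The Hill operator

Now consider (1) with complex $p\in L_1(0,1)$, extended periodically. The boundary conditions are regular, and $\nu=2$ exactly when $\gamma=\pm1$. We write $\mathcal N_\gamma$ for $\mathcal N$, and $\lambda=\rho^2$.

Let $s(x,\lambda)$ and $c(x,\lambda)$ solve $-y''+py=\lambda y$ with $s(a)=c'(a)=0$ and $s'(a)=c(a)=1$. Put

$$S(\lambda)=s(a+1,\lambda),\qquad \sigma(\lambda)=s'(a+1,\lambda),\qquad \kappa(\lambda)=c(a+1,\lambda).$$

The zeros $\mu_n=\pi^2n^2+O(1)$, $n\ge1$, of $S$ are the Dirichlet eigenvalues on $(a,a+1)$. Define

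$$\beta_n=n\big(\sigma(\mu_n)-(-1)^n\big).$$

Let $Z_\gamma$ be the multiset of common zeros of $S$ and $1-\gamma\sigma$, each counted with the smaller of its two multiplicities.

For $\gamma=\pm1$, the spectrum of $A$ consists of pairs $\lambda_n^\pm=\pi^2n^2+O(1)$, indexed by the $n\ge1$ with $(-1)^n=\gamma$. If $\gamma=1$, there is one further eigenvalue $\lambda_0$.

**Theorem 2.**

**(a)** $\Lambda_*=Z_\gamma$ and $\dim\mathcal N_\gamma=\#Z_\gamma$. The spectrum of (1) determines $q$ if and only if $\gamma\sigma(\mu_n)\ne1$ for all $n$.

**(b)** Let $\gamma\ne\pm1$, and let $(\lambda_n)$ list all eigenvalues of $A$. Then $Z_\gamma$ is finite. A multiset is a spectrum of (1) if and only if it contains $Z_\gamma$ and can be listed as $(z_n)$ with $(z_n-\lambda_n)\in\ell^2$.

**(c)** Let $\gamma=\pm1$. A multiset is a spectrum of (1) if and only if it contains $Z_\gamma$ and can be indexed like the spectrum of $A$ so that, for all large $n$,

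$$\begin{aligned}
z_n^++z_n^--\lambda_n^+-\lambda_n^-&=\xi_n,\\
(z_n^+-\mu_n)(z_n^--\mu_n)-(\lambda_n^+-\mu_n)(\lambda_n^--\mu_n)&=\beta_n\eta_n,
\end{aligned}\tag{5}$$

with some $(\xi_n),(\eta_n)\in\ell^2$. If $p\in L_2$, condition (5) may be replaced by

$$(z_n^\pm-\mu_n)\in\ell^2,\qquad (z_n^+-\mu_n)(z_n^--\mu_n)=\beta_n\eta_n\ \text{ for large }n,\quad(\eta_n)\in\ell^2.\tag{6}$$

For $p=0$ we have $\mu_n=\pi^2n^2$ and $\beta_n=0$, and Theorem 2 gives the one-spectrum characterization and uniqueness criterion of [1].

### 2.3. Several spectra

For $r\ge0$, let $\mathcal P_r$ be the space of entire functions of $\lambda$ of the form

$$\int_0^r\psi(x)\frac{\sin\rho x}{\rho}\,dx,\qquad \psi\in L_2(0,r).$$

Put $\Delta_\gamma=1+\gamma^2-\gamma(\kappa+\sigma)$. Its zeros are the eigenvalues of $A$, with multiplicity. We show below that the spectrum of (1) determines the function

$$\Phi_\gamma(\lambda)=-\Delta_\gamma(\lambda)\,(R(\lambda)q)(a)\in\mathcal P_1$$

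through the product formula (12).

Fix nonzero $\gamma_1\ne\gamma_2$, and put

$$a_0=\min(a,1-a),\qquad Q=(1-\gamma_1\sigma)(1-\gamma_2\sigma),\qquad Y=\{\mu_n\}_{n\ge1}\setminus(Z_{\gamma_1}\sqcup Z_{\gamma_2}).$$

**Theorem 3.**

**(a)** The potentials having the same spectra as $q$ for both $\gamma_1$ and $\gamma_2$ form the set $q+(\mathcal N_{\gamma_1}\cap\mathcal N_{\gamma_2})$, and

$$\mathcal N_{\gamma_1}\cap\mathcal N_{\gamma_2}\cong\{F\in\mathcal P_{a_0}:\ F\text{ vanishes on }Y\}.$$

Thus the two spectra determine $q$ if and only if $Y$ is a uniqueness set for $\mathcal P_{a_0}$.

**(b)** The spectra for three distinct values of $\gamma$ always determine $q$.

**(c)** Let $a\le1/2$; the other case follows by the reflection $x\mapsto1-x$. Take two multisets satisfying the conditions of Theorem 2 for $\gamma_1$ and $\gamma_2$, respectively, and let $\Phi^{(1)},\Phi^{(2)}$ be the functions they determine. Define $F^0,G^0$ by

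$$\gamma_jG^0+\gamma_j^2F^0=\Phi^{(j)},\qquad j=1,2.$$

The two multisets come from a common $q$ if and only if $F^0\in\mathcal P_{1-a}$ and some $F\in\mathcal P_a$ interpolates $-(\sigma G^0+F^0)/Q$ on $Y$. The interpolation condition is automatic if $Y$ is empty, or if $Y$ is finite and $a>0$.

For $p=0$ and $\gamma_{1,2}=\pm1$, the set $Y$ is empty. This recovers Theorems 5 and 7 of [1].

For $J\subset\mathbb N$, let $\operatorname{dens}J$ be the Beurling–Malliavin density of $J\cup(-J)$. In Redheffer's form, it is the infimum of the $d>0$ for which there are distinct nonzero integers $j_n$ with

$$\sum_{n\in J\cup(-J)}\Big|\frac1n-\frac d{j_n}\Big|<\infty.$$

**Corollary 4.** Let $J=\{n:\sigma(\mu_n)\ne\pm1\}$.

**(a)** The periodic and antiperiodic spectra together determine $q$ if $a_0=0$ or $a_0<\operatorname{dens}J$. If $a_0>\operatorname{dens}J$, every $q$ shares both spectra with an infinite-dimensional affine family of potentials.

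**(b)** If $p$ is real, then for all but countably many $a$, the set $J$ is the set of indices of the open spectral gaps. If all gaps are open, then for these $a$ the periodic spectrum alone determines $q$, and so does the antiperiodic spectrum. This applies to $p=\cos2\pi x$.

**(c)** For every $k\in\mathbb N$ there is a real 1-periodic $p_k\in L_2(0,1)$ such that, for $p=p_k(\cdot-a)$, the two spectra determine $q$ if and only if $a_0\le1/k$.

## 3. Proof of Theorem 1

For $v\in H_n$, put

$$d_n(\lambda)=\det(A_n-\lambda),\qquad g_v(\lambda)=\varphi\big((A_n-\lambda)^{-1}v\big),\qquad [v]=\operatorname{dist}(v,N_n).$$

For a sequence $v=(v_n)$ with $v_n\in H_n$, put $[v]^2=\sum[v_n]^2$. We identify $q\in H$ with the sequence $q_n=P_nq$. By (P3), every square-summable sequence arises in this way, and $[q]\asymp\operatorname{dist}(q,\mathcal N)$.

For a group $\Lambda_n$, write $\chi_n(\lambda)=\prod_{z\in\Lambda_n}(z-\lambda)$.

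We may *merge* $D_0,\dots,D_K$ into a new $D_0$, so that the index set becomes $\{0\}\cup\{n>K\}$. Properties (P1)–(P3) persist, with constants depending on $K$.

### 3.1. A single block

**Lemma 5.**

(i) The map $v\mapsto d_ng_v$ is an isomorphism from $H_n/N_n$ onto the space of polynomials of degree less than $\dim H_n$ that are divisible by $d_n^*=\det(A|_{N_n}-\lambda)$.

(ii) For $n\ge1$, a group $\Lambda_n$ satisfies (2) or (3) for some $\xi_n,\eta_n$ if and only if $\chi_n=d_n(1+g_v)$ for some $v\in H_n$. The correspondence between $(\xi_n,\eta_n)$ and $v+N_n$ is linear, and $[v]^2=|\xi_n|^2+|\eta_n|^2$.

*Proof.* (i) The expansion $g_v=-\sum_{j\ge0}\varphi(A^jv)\lambda^{-j-1}$ at infinity shows that the kernel is $N_n$. Both $A_n$ and $\varphi$ descend to $H_n/N_n$. By Cramer's rule there, $(d_n/d_n^*)g_v$ is a polynomial of degree less than $\dim(H_n/N_n)$. Counting dimensions gives surjectivity.

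(ii) Let $\nu=2$ and $v=\xi e_n-\eta f_n$. Inverting a $2\times2$ matrix gives

$$d_ng_v=b_n\xi(\delta_n-\lambda)+t_n\eta.$$

The polynomial $\chi_n-d_n$ has degree at most one. Comparing slopes and values at $\delta_n$ shows that $\chi_n-d_n=d_ng_v$ is exactly (3). Also $N_n=\{v:b_n\xi=t_n\eta=0\}$, so our convention on $\xi_n,\eta_n$ selects the representative orthogonal to $N_n$.

For $\nu=1$, take a unit vector $e_n\in H_n$ with $\varphi(e_n)=b_n$. Then $d_ng_{\xi e_n}=b_n\xi$, and the same argument applies. ∎

Put $w_0(\lambda)=(1+|\lambda|)^{-1}$, and $w_n(\lambda)=|\lambda-\omega_n|^{-1}$ for $n\ge1$.

**Lemma 6.** Let $v\in H_n$. The following hold with $C$ independent of $n$.

(i) For $\lambda\notin D_n$, we have $|g_v(\lambda)|\le C[v]w_n(\lambda)\le C[v]/r_n$.

(ii) If $h$ is holomorphic near $\overline{D_n}$, then $hg_v-g_{h(A_n)v}$ is holomorphic near $\overline{D_n}$, and

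$$\|h(A_n)v\|\le C\|v\|\max_{\partial D_n}|h|,\qquad [h(A_n)v]\le C[v]\max_{\partial D_n}|h|.$$

*Proof.* (i) The case $n=0$ is clear. For $n\ge1$, the function $(\lambda-\omega_n)g_v$ is holomorphic outside $D_n$, including at infinity. By (P2), it is bounded by $C\|v\|$ on $\partial D_n$. Apply the maximum principle and minimize over $v+N_n$.

(ii) The bounds follow from (P2), the formula

$$h(A_n)v=-\frac1{2\pi i}\oint_{\partial D_n}h(\lambda)R(\lambda)v\,d\lambda,$$

and the invariance of $N_n$. The difference $h(\lambda)g_v(\lambda)-g_{h(A_n)v}(\lambda)$ equals $-\varphi(k_\lambda(A_n)v)$, where $k_\lambda(z)=(h(z)-h(\lambda))/(z-\lambda)$. This divided difference is holomorphic in both variables. ∎

### 3.2. The perturbation determinant

Let $\Omega=\mathbb C\setminus\bigcup D_n$ and $w=(\sum w_n^2)^{1/2}$. Since $m\ge2$, we have $\sum r_n^{-2}<\infty$. Hence $w$ is bounded on $\Omega$, and by dominated convergence $w(\lambda)\to0$ as $\lambda\to\infty$ in $\Omega$. Lemma 6(i) and the Cauchy–Schwarz inequality give

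$$\sum_k|g_{v_k}|\le C[v]\,w\ \text{ on }\Omega,\qquad \sum_{k\ne n}|g_{v_k}|\le C[v]\ \text{ outside }\bigcup_{k\ne n}D_k.\tag{7}$$

Both series converge uniformly on the indicated sets when $[v]<\infty$.

Applying the maximum principle in each disc gives a form of Liouville's theorem:

**(L)** An entire function of polynomial growth on $\Omega$ is a polynomial. If it tends to zero at infinity in $\Omega$, it is zero.

Define

$$W_q(\lambda)=1+\varphi(R(\lambda)q)=1+\sum_ng_{q_n}(\lambda).\tag{8}$$

The second equality holds because $\varphi R(\lambda)$ is bounded on $H$. By (7), the function $W_q-g_{q_n}$ is holomorphic near $\overline{D_n}$, and

$$|W_q-1|\le C[q]\,w\quad\text{on }\Omega.\tag{9}$$

In particular $W_q\not\equiv0$, so $A_q$ has compact resolvent. The Weinstein–Aronszajn formula [12, Theorem IV.6.2] states that, for every $z\in\mathbb C$,

$$\operatorname{mult}(z,A_q)=\operatorname{mult}(z,A)+\operatorname{ord}_zW_q,\tag{10}$$

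where poles have negative order.

### 3.3. Sufficiency in (a)

Lemma 5(ii) provides vectors $v_n$, $n>K$, with $\sum\|v_n\|^2<\infty$ and $\chi_n=d_n(1+g_{v_n})$. For large $n$, Lemma 6(i) gives $|g_{v_n}|<1$ outside $D_n$, so $\Lambda_n\subset D_n$. Increase $K$, moving finitely many groups into $\Lambda_0$, until this holds for all $n>K$. Then merge $D_0,\dots,D_K$.

Since $\Lambda\supset\Lambda_*$, the polynomial $d_0^*$ divides $\chi_0$. The polynomials $\chi_0$ and $d_0$ have the same leading term. By Lemma 5(i), $\chi_0=d_0(1+g_{v_0})$ for some $v_0\in H_0$.

Define $W=\prod_n(1+g_{v_n})$ and

$$h_n=\prod_{k\ne n}(1+g_{v_k})=\prod_{k\ne n}\frac{\chi_k}{d_k},\qquad q=\sum_nh_n(A_n)v_n.\tag{11}$$

By (7), $h_n$ is holomorphic near $\overline{D_n}$ and bounded there by $e^{C[v]}$. Lemma 6(ii) and (P3) therefore give $q\in H$.

Near $\overline{D_n}$ we have $W=h_n+h_ng_{v_n}$. By Lemma 6(ii), $W-g_{q_n}$ is holomorphic there. Thus $W-W_q$ is entire. By (7), it tends to zero at infinity in $\Omega$. Now (L) gives

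$$W_q=\prod_n\frac{\chi_n}{d_n},\tag{12}$$

and (10) gives $\Lambda(q)=\Lambda$.

### 3.4. Necessity in (a)

The operators $A_q$ and $A$ agree on each invariant subspace $N_n$. Hence $\Lambda(q)\supset\Lambda_*$.

Let $\|q\|\le M$. By (9), there is $T=T(M)$ such that $|W_q-1|\le1/2$ on $\Omega\cap\{|\lambda|\ge T\}$. Choose $K=K(M)$ so that $\overline{D_n}\subset\{|\lambda|>T\}$ for $n>K$, and merge $D_0,\dots,D_K$. From now on, constants may depend on $M$.

By the argument principle and (10), the group $\Lambda_n=\Lambda(q)\cap D_n$ has $\nu$ elements for each $n>K$. The remaining eigenvalues lie in $D_0\cup\{|\lambda|<T\}$ and form a finite multiset $\Lambda_0$.

For $n>K$, formula (10) shows that

$$U_n=\frac{\chi_n}{d_nW_q}$$

is holomorphic near $\overline{D_n}$. On $\partial D_n$ we have $|\chi_n|\le(2r_n)^\nu$, $|d_n|\ge(r_n/2)^\nu$ and $|W_q|\ge1/2$. Thus $|U_n|\le32$. Put

$$v_n=U_n(A_n)q_n,\qquad\text{so that}\quad\|v_n\|\le C\|q_n\|.\tag{13}$$

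By Lemma 6(ii), the function $\chi_n/d_n=U_nW_q$ has the same principal parts in $D_n$ as $g_{v_n}$. So the rational function $\chi_n/d_n-1-g_{v_n}$ has no poles. It vanishes at infinity, hence identically. Lemma 5(ii) now gives (2) or (3) with $\ell^2$ sequences.

It remains to count $\Lambda_0$. Put $V=\prod_{n>K}(1+g_{v_n})$. By (10), the function $E=W_qd_0/(V\chi_0)$ is entire and has no zeros. Both $W_q$ and $V$ tend to $1$ at infinity in $\Omega$. By (L), $E$ is a polynomial, hence a nonzero constant. Since $E\chi_0/d_0\to1$, we obtain $\deg\chi_0=\deg d_0$ and $E=1$.

This proves (a). It also shows that (12) holds for every $q$.

### 3.5. Proof of (b)

By (10) and (12), the spectrum $\Lambda(q)$ and the function $W_q$ determine each other. Comparing principal parts in (8), we see that $W_q=W_{\tilde q}$ if and only if $g_{q_n-\tilde q_n}=0$ for all $n$. By Lemma 5(i), this means $q-\tilde q\in\mathcal N$.

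A nonzero $N_n$ contains an eigenfunction. Conversely, an eigenfunction annihilated by $\varphi$ lies in some $N_n$. This proves the last assertion of (b).

### 3.6. Proof of (c)

Keep the notation of §3.4. By Lemma 5(i), $\chi_0=d_0(1+g_{v_0})$ for some $v_0$. The roots of $\chi_0$ are bounded in terms of $M$, so $[v_0]\le C$. With (13), this gives $[v]\le C$, and likewise $[\tilde v]\le C$.

By Lemma 5, the right side of (4) is comparable to $[v-\tilde v]^2$. So we must prove $[q-\tilde q]\asymp[v-\tilde v]$.

By (12) and Lemma 6(ii), $q_n-h_n(A_n)v_n\in N_n$. Telescoping the products and using (7) gives $|h_n-\tilde h_n|\le C[v-\tilde v]$ on $\overline{D_n}$. Hence

$$[q_n-\tilde q_n]\le C[v_n-\tilde v_n]+C[v-\tilde v]\,[\tilde v_n].$$

Squaring and summing gives $[q-\tilde q]\le C[v-\tilde v]$.

For the converse, put $\varepsilon=[q-\tilde q]$. By (7), $|W_q-W_{\tilde q}|\le C\varepsilon$ on $\Omega$. Fix $n>K$ and put $\zeta(\lambda)=(\lambda-\omega_n)/r_n$. The argument principle and integration by parts give, for $j=1,2$,

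$$\sum_{z\in\Lambda_n}\zeta(z)^j-\sum_{z\in\tilde\Lambda_n}\zeta(z)^j=-\frac j{2\pi i}\oint_{|\zeta|=1}\zeta^{j-1}(\log W_q-\log W_{\tilde q})\,d\zeta=O(\varepsilon).$$

Here the logarithms are principal values. By Newton's identities, $|\chi_n-\tilde\chi_n|\le Cr_n^\nu\varepsilon$ on $\partial D_n$. Hence $|U_n-\tilde U_n|\le C\varepsilon$ there, and (13) yields

$$[v_n-\tilde v_n]\le C[q_n-\tilde q_n]+C\varepsilon[\tilde q_n].$$

Thus $\sum_{n>K}[v_n-\tilde v_n]^2\le C\varepsilon^2$, and so $|V-\tilde V|\le C\varepsilon$ on $\Omega$.

By (7), we can fix $\deg d_0+1$ points of $\Omega$ at which $|V|\ge1/2$ whenever $\|q\|\le M$. Evaluating $\chi_0=d_0W_q/V$ at these points gives $\|\chi_0-\tilde\chi_0\|\le C\varepsilon$. Therefore $[v-\tilde v]\le C\varepsilon$. ∎

## 4. Proof of Theorem 2

Extend functions on $(0,1)$ to $\mathbb R$ by $y(x+1)=\gamma^{-1}y(x)$. For $y\in\operatorname{dom}A$, the extension is locally in $W_1^2$, and $\tau y$ is the extension of $Ay$. Periodicity of $p$ and constancy of the Wronskian give

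$$s(x+1)=\sigma s(x)+Sc(x),\qquad s(x-1)=\kappa s(x)-Sc(x),\qquad \kappa\sigma-1=Sc'(a+1).\tag{14}$$

We use the standard estimates [13, Ch. 1]. Uniformly for $|x-a|\le1$, each of

$$\rho s-\sin\rho(x-a),\qquad s'-\cos\rho(x-a),\qquad c-\cos\rho(x-a)\tag{15}$$

is $O(|\rho|^{-1}e^{|\operatorname{Im}\rho||x-a|})$.

### Part (a)

Fix $\mu\in\mathbb C$ and an integer $k$ larger than its multiplicity as an eigenvalue of $A$. Consider the solutions of $(\tau-\mu)^ky=0$ on $\mathbb R$ with $(\tau^jy)(a)=0$ for all $j$. They form the span of the functions

$$y_j=\frac1{j!}\partial_\lambda^js(\cdot,\mu),\qquad 0\le j<k.$$

On this span, $\tau-\mu$ acts as a single Jordan block.

The part of $\mathcal N_\gamma$ in the root subspace at $\mu$ is an invariant subspace of this block. It is therefore spanned by $y_0,\dots,y_{l-1}$, where $l$ is maximal such that all these functions satisfy $y(x)=\gamma y(x+1)$. By (14),

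$$s(x)-\gamma s(x+1)=(1-\gamma\sigma)s(x)-\gamma Sc(x).$$

Hence $l=\min\{\operatorname{ord}_\mu S,\operatorname{ord}_\mu(1-\gamma\sigma)\}$. Together with Theorem 1(b), this proves (a).

### Part (b)

By (15), $\sigma(\mu_n)-(-1)^n\to0$, so $Z_\gamma$ is finite. By Theorem 1(a), it suffices to show that $b_n\asymp1$ for large $n$. The upper bound follows from $\|P_n\|_{L_2\to C[0,1]}\le C$, a consequence of (P2).

Write $\lambda_n=\rho_n^2$. The numbers $\operatorname{Im}\rho_n$ are bounded, and $\Delta_\gamma(\lambda_n)=0$ gives $2\cos\rho_n\to\gamma+\gamma^{-1}\ne\pm2$. So $|\rho_nS(\lambda_n)|$ is bounded below for large $n$.

A normalized eigenfunction $y=y(a)c+y'(a)s$ satisfies $y(a)=\gamma(y(a)\kappa+y'(a)S)$. Hence $|y'(a)|\le C|\rho_n||y(a)|$. By (15), $1=\|y\|\le C|y(a)|=Cb_n$.

### Part (c)

Label the discs by the large $n$ with $(-1)^n=\gamma$, and take $\omega_n=\pi^2n^2$ and $r_n=n$. We claim that, for large $n$,

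$$b_n\asymp1,\qquad |t_n|\asymp|\beta_n|,\qquad |\delta_n-\mu_n|\le C|\beta_n|.\tag{16}$$

*Step 1: the shape of $H_n$.* Let $R^0$ be the resolvent for $p=0$. It satisfies (P2), and its only singularity in $D_n$ is a simple pole at $\omega_n$. Since $R-R^0=-R^0pR$, we have $\|R-R^0\|\le Cn^{-2}$ on $\partial D_n$. Therefore

$$(A-\omega_n)P_n=-\frac1{2\pi i}\oint_{\partial D_n}(\lambda-\omega_n)(R-R^0)\,d\lambda$$

is bounded uniformly in $n$.

A unit vector $y\in H_n$ has $\max|y|\le C$ by (P2). It follows that $\|y''+\pi^2n^2y\|_{L_1}\le C$. Variation of constants gives, uniformly on $[a,a+1]$,

$$y(x)=y(a)\cos\pi n(x-a)+\frac{y'(a)}{\pi n}\sin\pi n(x-a)+O(1/n).$$

Since $|\gamma|=1$, inner products may be computed on $(a,a+1)$. Apply the last formula to the orthonormal pair $e_n,f_n$, recalling that $f_n(a)=0$ and $e_n(a)=b_n\ge0$. After multiplying $f_n$ by a unimodular constant, we get

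$$\frac{f_n'(a)}{\pi n}\to\sqrt2,\qquad b_n\to\sqrt2,$$

and, uniformly on $[a,a+1]$,

$$f_n=\sqrt2\sin\pi n(x-a)+o(1),\qquad e_n=\sqrt2\cos\pi n(x-a)+o(1).$$

*Step 2: proof of (16).* Write $Af_n=\delta_nf_n+\alpha_ne_n$, so that $t_n=\alpha_nb_n$. For any solution $u$ of $\tau u=\mu_nu$, Green's formula gives

$$(\delta_n-\mu_n)\int_a^{a+1}f_nu+\alpha_n\int_a^{a+1}e_nu=f_n'(a)\big(u(a)-\gamma u(a+1)\big).$$

Take first $u=\pi n\,s(\cdot,\mu_n)$ and then $u=c(\cdot,\mu_n)$. Using (15) and $\kappa(\mu_n)=1/\sigma(\mu_n)$, we obtain

$$(\delta_n-\mu_n)\big(2^{-1/2}+o(1)\big)+\alpha_n\,o(1)=0,$$

$$(\delta_n-\mu_n)\,o(1)+\alpha_n\big(2^{-1/2}+o(1)\big)=\frac{f_n'(a)}{n\sigma(\mu_n)}\,\beta_n.$$

Hence $\delta_n-\mu_n=o(1)\alpha_n$ and $\alpha_n=(2\pi\gamma+o(1))\beta_n$. This proves (16), including the case $\beta_n=0$.

*Step 3: equivalence of (3) and (5).* Put $X_n=z_n^++z_n^--\lambda_n^+-\lambda_n^-$. By (16), the first lines of (3) and (5) both say that $(X_n)\in\ell^2$. The left sides of the second lines are the values of $\chi_n-d_n$ at $\delta_n$ and at $\mu_n$. They differ by $X_n(\delta_n-\mu_n)=O(|X_n\beta_n|)$. So, by (16), conditions (3) and (5) are equivalent, and Theorem 1(a) applies.

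*Step 4: the case $p\in L_2$.* The classical asymptotic formulas give $(\lambda_n^\pm-\mu_n)\in\ell^2$ and $(\beta_n)\in\ell^2$ [13, §§1.4–1.5].

On $\partial D_n$, the function $\Delta_\gamma=2-2\gamma\cos\rho+O(1/n)$ is bounded away from zero. By the maximum principle, $|d_n/\Delta_\gamma|\le Cn^2$ in $D_n$. Moreover,

$$\Delta_\gamma(\mu_n)=-\frac{\gamma\beta_n^2}{n^2\sigma(\mu_n)}.$$

Thus $d_n(\mu_n)=O(|\beta_n|^2)$, and this term can be absorbed into $\beta_n\eta_n$.

Condition (5) therefore says that the two numbers $z_n^\pm-\mu_n$ have sum in $\ell^2$ and product $\beta_n\eta_n$ with $(\eta_n)\in\ell^2$. This product is in $\ell^1$. Each of the two numbers has modulus at most $|\text{sum}|+|\text{product}|^{1/2}$, so both sequences are in $\ell^2$. This gives (6). The converse is immediate. ∎

## 5. Proofs of Theorem 3 and Corollary 4

For $q\in H$, define three entire functions that do not depend on $\gamma$:

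$$F_-=-\int_0^aqs,\qquad F_+=\int_a^1qs,\qquad G=\int_0^aq(x)s(x+1)\,dx-\int_a^1q(x)s(x-1)\,dx.$$

**Lemma 7.** We have $\Phi_\gamma=F_-+\gamma G+\gamma^2F_+$. The map $q\mapsto(F_-,G,F_+)$ is a linear bijection from $H$ onto the set of triples in $\mathcal P_a\times\mathcal P_1\times\mathcal P_{1-a}$ for which

$$\frac{\sigma^2F_-+\sigma G+F_+}{S}\quad\text{is entire}.\tag{17}$$

*Proof.* Let $y=R(\lambda)q$, and extend $y$ and $q$ as in §4. Put $u(x)=\gamma s(x)-s(x-1)$. By (14),

$$u(a)=S,\quad u(a+1)=\gamma S,\quad u'(a)=\gamma-\kappa,\quad u'(a+1)=\gamma\sigma-1.$$

Green's formula gives $\gamma\int_a^{a+1}qu=-\Delta_\gamma\,y(a)=\Phi_\gamma$. Splitting the integral at $x=1$ gives $F_-+\gamma G+\gamma^2F_+$.

By the transformation operator theorem [13, §1.2], there are continuous kernels $k_\pm$ such that

$$\pm s(a\pm x,\lambda)=\frac{\sin\rho x}{\rho}+\int_0^xk_\pm(x,t)\frac{\sin\rho t}{\rho}\,dt,\qquad0\le x\le1.$$

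The identity plus a Volterra operator is invertible. Hence $q\mapsto(F_-,F_+)$ is a bijection onto $\mathcal P_a\times\mathcal P_{1-a}$. The same representation shows that $G\in\mathcal P_1$. By (14),

$$G=-\sigma F_--\kappa F_++S\int_0^1qc.$$

Since $S$ divides $\kappa\sigma-1$, this gives (17).

It remains to show that (17) determines $G\in\mathcal P_1$ from $F_\pm$. The functions $\sigma$ and $S$ have no common zeros, so the difference of two candidates is divisible by $S$. By the Riemann–Lebesgue lemma, this difference is $o(e^{|\operatorname{Im}\rho|}/|\rho|)$. On the circles $|\rho|=\pi(k+\frac12)$ with $k$ large, (15) gives $|S|\ge C^{-1}e^{|\operatorname{Im}\rho|}/|\rho|$. By the maximum principle, the entire quotient is zero. ∎

By definition, $\Phi_\gamma=\Delta_\gamma(1-W_q)$. So the spectrum determines $\Phi_\gamma$ by (12), and $\mathcal N_\gamma=\{q:\Phi_\gamma\equiv0\}$. By (10), the spectrum is the zero multiset of $\Delta_\gamma-\Phi_\gamma$. For $p=0$, this function is the characteristic function of [1].

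### Proof of Theorem 3

(a) The first assertion is Theorem 1(b). The equations $\Phi_{\gamma_1}=\Phi_{\gamma_2}=0$ mean that

$$(F_-,G,F_+)=\big(\gamma_1\gamma_2,\,-(\gamma_1+\gamma_2),\,1\big)F\tag{18}$$

for some function $F$. By Lemma 7, such a triple comes from a potential if and only if $F\in\mathcal P_a\cap\mathcal P_{1-a}=\mathcal P_{a_0}$ and $QF/S$ is entire. The potential is then unique. The two factors of $Q$ have no common zeros, so $QF/S$ is entire exactly when $F$ vanishes on $Y$.

(b) The quadratic polynomial $\gamma\mapsto\Phi_\gamma$ is determined by three of its values. Its coefficients determine $q$ by Lemma 7.

(c) The general solution of $F_-+\gamma_jG+\gamma_j^2F_+=\Phi^{(j)}$, $j=1,2$, is $(0,G^0,F^0)$ plus a triple of the form (18). Here $F^0,G^0\in\mathcal P_1$. Put $B=\sigma G^0+F^0$. By Lemma 7, a solution comes from a potential if and only if

$$F\in\mathcal P_a,\qquad F^0\in\mathcal P_{1-a},\qquad (B+QF)/S\ \text{ is entire}.$$

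Both $\Delta_{\gamma_j}$ and $\Delta_{\gamma_j}-\Phi^{(j)}$ vanish on $Z_{\gamma_j}$, so $\Phi^{(j)}$ does too. The identity

$$\gamma_j^2B=\Phi^{(j)}-\gamma_j(1-\gamma_j\sigma)G^0$$

then shows that $B$ vanishes on $Z_{\gamma_1}\sqcup Z_{\gamma_2}$.

Let $\mu$ be a zero of $S$ of order $k$, and let $l=\min(k,\operatorname{ord}_\mu Q)$. If $l=k$, then $(B+QF)/S$ is automatically holomorphic at $\mu$. If $l<k$, then $B/Q$ is holomorphic at $\mu$, and the condition is that $F+B/Q$ vanish there to order at least $k-l$. This is the stated interpolation problem on $Y$.

For $a>0$, every finite Hermite interpolation problem is solvable in $\mathcal P_a$. Indeed, the functions $\partial_\lambda^j(\rho^{-1}\sin\rho x)|_{\lambda=\mu}$, for distinct pairs $(\mu,j)$, are linearly independent on $(0,a)$. ∎

### Proof of Corollary 4

(a) We use the Beurling–Malliavin theorem [15] in Redheffer's form [16]. For a sequence $(x_k)$ of distinct nonzero complex numbers tending to infinity, its completeness radius is the supremum of the $r$ for which $\{e^{ix_kt}\}$ is complete in $L_2(-r,r)$. The theorem states that this radius equals $\pi$ times the infimum of the $d>0$ such that $\sum|1/x_k-d/j_k|<\infty$ for some distinct nonzero integers $j_k$. A finite sequence has radius zero.

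Let $J'$ be the set of sufficiently large elements of $J$. Then $Y$ consists of the simple points $\mu_n$, $n\in J'$, and finitely many other points. Since $1/\sqrt{\mu_n}-1/(\pi n)=O(n^{-3})$, the sequence $\{\pm\sqrt{\mu_n}:n\in J'\}$ has completeness radius $\operatorname{dens}J$.

Suppose that a nonzero $F\in\mathcal P_{a_0}$ vanishes on $Y$. Then $\rho F(\rho^2)$ is the Fourier transform of a nonzero function in $L_2(-a_0,a_0)$, and it vanishes on this sequence. Hence $a_0>0$ and $a_0\ge\operatorname{dens}J$. By Theorem 3(a), this proves the uniqueness assertion.

Now let $\operatorname{dens}J<r<a_0$. There is a nonzero Fourier transform $h$ of a function in $L_2(-r,r)$ that vanishes on the sequence. Since the sequence is symmetric, both the odd part of $h$ and $\rho$ times its even part vanish on it. At least one of these two odd functions is nonzero; call it $h_1$.

Multiply $h_1$ by a fixed nonzero polynomial in $\rho^2$ that vanishes on the remaining points of $Y$. Then multiply by the Fourier transform of an arbitrary even function in $C_0^\infty(r-a_0,a_0-r)$. The product is odd, has exponential type at most $a_0$, and is square integrable on $\mathbb R$. By the Paley–Wiener theorem, it equals $\rho F(\rho^2)$ with $F\in\mathcal P_{a_0}$. These functions $F$ vanish on $Y$ and form an infinite-dimensional space. Apply Theorem 3(a).

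(b) For real $p$, the eigenvalue $\mu_n$ lies in the closure $[\lambda_n^-,\lambda_n^+]$ of the $n$-th gap. So $n\notin J$ exactly when a periodic or antiperiodic eigenfunction for $\lambda_n^-$ or $\lambda_n^+$ vanishes at $a$.

If the gap is closed, the eigenspace is two-dimensional, so this happens for every $a$. If the gap is open, both eigenvalues are simple, so it happens for only finitely many $a\in[0,1]$. Remove the countable union of these finite sets.

If all gaps are open, then $J=\mathbb N$ for the remaining $a$, and Theorem 2(a) gives uniqueness from either spectrum. All gaps of $\cos2\pi x$ are open by Ince's theorem [17, Ch. 7].

(c) By [14, Chs. 3–4], for every real sequence $(l_n)$ with $(nl_n)\in\ell^2$ there is a real potential in $L_2(0,1)$ whose data at $a=0$ are $\mu_n=\pi^2n^2$ and $\sigma(\mu_n)=(-1)^ne^{l_n}$. Take $l_n=n^{-2}$ when $k$ divides $n$, and $l_n=0$ otherwise. Let $p_k$ be the periodic extension of this potential.

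For $p=p_k(\cdot-a)$ we get $Y=\{(\pi kj)^2:j\ge1\}$. The system $\{\sin\pi kjx\}_{j\ge1}$ is complete in $L_2(0,1/k)$. It is incomplete on any longer interval $(0,a_0)$, because all its members are odd about $x=1/k$. Theorem 3(a) finishes the proof. ∎
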